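# A short proof of the reconstruction theorem for fiax categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ko, Mazorchuk and Zhang proved that a finitary bilax 2-representation of a fiax category, generated by an object $X$, is equivalent to the 2-representation on injective comodules over the internal end of $X$. We give a short direct proof. Every morphism $FX\to GX$ factors as $\gamma X\circ Fa$, and this factorization gives an explicit formula for the inverse equivalence. The proof uses no adjoined identity, cofree comodules or monadicity theorem.

## 1. Introduction

Fiax categories [KMZ] are finitary 2-categories that have adjoints but need not have identity 1-morphisms. We prove the main reconstruction theorem of that paper [KMZ, §3.7, Theorem 3.29]. Definitions are recalled in §2.

**Theorem.** *Let $\mathscr C$ be a bilax-unital 2-category with finitary hom-categories, in which every 1-morphism has a right adjoint. Let $\mathbf M$ be a finitary bilax 2-representation generated by $X\in\mathbf M(i)$. Then $C=\underline{\mathrm{Hom}}(X,X)$ is a coalgebra in $\underline{\mathscr C}(i,i)$, and*
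$$\Theta=\underline{\mathrm{Hom}}(X,-):\ \underline{\mathbf M}\longrightarrow \operatorname{comod}_{\underline{\mathscr C}}\text{-}C$$
*is an equivalence of bilax 2-representations of $\mathscr C$. It restricts to an equivalence of finitary bilax 2-representations $\mathbf M\simeq\operatorname{inj}_{\underline{\mathscr C}}\text{-}C$.*

Every fiax or weakly fiax category satisfies these hypotheses by definition. We do not need the involution, indecomposability of the units, finiteness of the set of objects, or an algebraically closed field.

### Previous proofs

When identities exist, the theorem goes back to Ostrik [Os] for semisimple categories. See [EGNO, Theorem 7.10.1] for finite tensor categories and [MMMT, Theorem 4.7] for fiat 2-categories. There are two standard proofs.

- One compares morphisms between free or cofree objects, then extends the comparison using exactness and presentations [EGNO, MMMT].
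- The other verifies the hypotheses of Beck's theorem, then identifies the resulting monad or comonad [BBJ, SZ].

A further proof uses Tambara modules [St1].

Without identities, the only proof I know is that of [KMZ]. It constructs an identity in the abelianization (§3.2 there) and lifts coalgebras and comodules to the enlarged category (§3.4). It then proves equivariance of $\Theta$, a cofree adjunction and an injectivity lemma (§3.7). For the equivalence itself it refers to the argument of [MMMT]. Stroiński [St2] has since given a more general construction of the identity, which addresses the first of these steps.

### What is new

The contribution is the proof that $\Theta$ is an equivalence (§4). For a comodule $N$, one formula makes the morphisms $FX\to GX$ act on the spaces $\mathrm{Hom}(N,F)$, and this action defines the object of $\underline{\mathbf M}$ corresponding to $N$.

That formula replaces the adjoined identity, both lifting results, the cofree adjunction, the injectivity lemma and the appeal to [MMMT]. Even when identities exist, it removes steps from the standard proofs. We never have to show that the internal hom is exact, that comodules form an abelian category, or that they have cofree copresentations. Beyond elementary category theory, the only input is fact (A) below.

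The transposition calculus of §3 is standard [EGNO, §7.9], and is included to keep the proof complete. Treating internal homs as vector-space-valued functors appears in [JP, St1]. The shape of §4 is suggested by Linton's description of algebras over a monad as presheaves on its Kleisli category [Li].

## 2. Definitions

The definitions are those of [KMZ]. All categories and functors are linear over a field, and $\mathrm{vect}$ denotes finite-dimensional vector spaces. A category is *finitary* if it is additive and idempotent complete, with finite-dimensional morphism spaces and finitely many indecomposables up to isomorphism.

Juxtaposition denotes horizontal composition or action. It binds more tightly than composition $\circ$ of morphisms, and an object also stands for its identity morphism.

**Units and representations.** A *bilax-unital 2-category* $\mathscr C$ has hom-categories $\mathscr C(j,k)$ and strictly associative composition functors. At each object it has 1-endomorphisms $I,I'$, with natural 2-morphisms
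$$l_F:IF\to F,\qquad r_F:FI\to F,\qquad l'_F:F\to I'F,\qquad r'_F:F\to FI'.$$
A *bilax 2-representation* $\mathbf M$ consists of categories $\mathbf M(j)$, a strictly associative action of $\mathscr C$, and natural morphisms $u_Y:IY\to Y$ and $u'_Y:Y\to I'Y$ such that
$$u_{FY}=l_FY,\qquad Fu_Y=r_FY,\qquad u'_{FY}=l'_FY,\qquad Fu'_Y=r'_FY.\tag{1}$$
The axioms for $\mathscr C$ say that each $\mathscr C(i,-)$ satisfies (1) with $u=l$ and $u'=l'$, and that $r_{GF}=Gr_F$ and $r'_{GF}=Gr'_F$.

We call $\mathbf M$ *finitary* if each $\mathbf M(j)$ is. It is *generated* by $X\in\mathbf M(i)$ if every object of every $\mathbf M(j)$ is a summand of some $FX$ with $F\in\mathscr C(i,j)$.

An *equivalence* of bilax 2-representations is a family of equivalences $\Phi$ with isomorphisms $\theta_{H,Y}:\Phi(HY)\to H\Phi(Y)$, natural in $H$ and $Y$, such that
$$\theta_{KH,Y}=K\theta_{H,Y}\circ\theta_{K,HY},\qquad u_{\Phi Y}\circ\theta_{I,Y}=\Phi(u_Y),\qquad \theta_{I',Y}\circ\Phi(u'_Y)=u'_{\Phi Y}.\tag{2}$$
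In [KMZ] these conditions are written for $\theta^{-1}$.

**Adjoints.** A *right adjoint* of $F$ is a 1-morphism $F^\star$ with $\alpha:I'\to F^\star F$ and $\beta:FF^\star\to I$ such that
$$l_F\circ\beta F\circ F\alpha\circ r'_F=\mathrm{id}_F,\qquad r_{F^\star}\circ F^\star\beta\circ\alpha F^\star\circ l'_{F^\star}=\mathrm{id}_{F^\star}.\tag{3}$$

In any bilax 2-representation put $\eta_Y=\alpha Y\circ u'_Y$ and $e_Z=u_Z\circ\beta Z$. By (1), the equations (3) evaluated on objects are the triangle identities for $\eta$ and $e$. So $F$ and $F^\star$ act as adjoint functors: for each $f:FY\to Z$ there is a unique $f^\flat:Y\to F^\star Z$ with
$$f=e_Z\circ Ff^\flat.\tag{4}$$
This applies in particular to $\mathscr C(i,-)$. By (1), we have $e_{GY}=e_GY$.

**Abelianization.** Let $\mathcal A$ be finitary. The objects of its *injective abelianization* $\underline{\mathcal A}$ are finite families $(A\to B_s)_s$ of morphisms of $\mathcal A$, regarded as formal kernels. We use the following standard description [Fr; MMMT, §§3.1–3.2].

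> **(A)** The category $\underline{\mathcal A}$ is abelian, and its injectives are, up to isomorphism, the objects of its full subcategory $\mathcal A$. The object $(A\to B_s)_s$ is the joint kernel of its arrows. The functor $N\mapsto\mathrm{Hom}(N,-)|_{\mathcal A}$ is an equivalence $\underline{\mathcal A}^{\mathrm{op}}\simeq\mathrm{Fun}(\mathcal A,\mathrm{vect})$.

This is just the description of modules over a finite-dimensional algebra by projective presentations.

Abelianizing all the categories gives a bilax-unital 2-category $\underline{\mathscr C}$ and its bilax 2-representation $\underline{\mathbf M}$. By definition, the product of $V=(A\to B_s)_s$ and $W=(A'\to B'_t)_t$ is
$$VW=(AA'\to AB'_t,\ AA'\to B_sA')_{t,s}.\tag{5}$$
Products of morphisms and the unitors are defined componentwise. In particular, the product of the canonical embeddings $V\to A$ and $W\to A'$ is the canonical embedding $VW\to AA'$, so it is monic.

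**Comodules.** A *coalgebra* is $C\in\underline{\mathscr C}(i,i)$ with a coassociative $\Delta:C\to CC$ and with $\epsilon:C\to I'$ satisfying $\epsilon C\circ\Delta=l'_C$ and $C\epsilon\circ\Delta=r'_C$. A *comodule* is $N\in\underline{\mathscr C}(i,j)$ with $\rho:N\to NC$ satisfying
$$\rho C\circ\rho=N\Delta\circ\rho,\qquad N\epsilon\circ\rho=r'_N.$$
Comodules form the bilax 2-representation $\operatorname{comod}_{\underline{\mathscr C}}\text{-}C$, with $H(N,\rho)=(HN,H\rho)$, $u=l$ and $u'=l'$. Its injective objects form $\operatorname{inj}_{\underline{\mathscr C}}\text{-}C$.

Throughout, $E,F,G,H,K$ denote 1-morphisms of $\mathscr C$ itself.

## 3. The functor $\Theta$

Let $Y\in\underline{\mathbf M}(j)$. By (A), there is an object $[Y]=\underline{\mathrm{Hom}}(X,Y)$ of $\underline{\mathscr C}(i,j)$ with $\mathrm{Hom}([Y],F)\cong\mathrm{Hom}(Y,FX)$, naturally in $F$. By (5), taking joint kernels extends this natural isomorphism to all $V\in\underline{\mathscr C}(i,j)$. By Yoneda's lemma it has the form
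$$\mathrm{Hom}([Y],V)\xrightarrow{\ \sim\ }\mathrm{Hom}(Y,VX),\qquad g\mapsto g^\sharp=gX\circ c_Y,$$
for some $c_Y:Y\to[Y]X$. We call $g^\sharp$ the *transpose* of $g$.

Put $C=[X]$. For $f:Y\to Y'$ and $H\in\mathscr C(j,k)$, define
$$[f]:[Y]\to[Y'],\qquad \rho_Y:[Y]\to[Y]C,\qquad \epsilon:C\to I',\qquad \theta_{H,Y}:[HY]\to H[Y]$$
by their transposes:
$$[f]^\sharp=c_{Y'}\circ f,\qquad \rho_Y^\sharp=[Y]c_X\circ c_Y,\qquad \epsilon^\sharp=u'_X,\qquad \theta_{H,Y}^\sharp=Hc_Y.$$
Put $\Delta=\rho_X$. Then $\Delta$ and $\epsilon$ are the structure maps used in [KMZ, §3.6].

For $g:[Y]\to V$, $v:V\to V'$, $f:Z\to Y$ and $h:C\to W$, the definitions and the interchange law give
$$(v\circ g)^\sharp=vX\circ g^\sharp,\qquad (g\circ[f])^\sharp=g^\sharp\circ f,\qquad (gh\circ\rho_Y)^\sharp=Vh^\sharp\circ g^\sharp.\tag{6}$$
The middle rule shows that $[-]$ is a functor.

**Lemma 1.** *$(C,\Delta,\epsilon)$ is a coalgebra, and $\Theta(Y)=([Y],\rho_Y)$ defines a functor to comodules. The $\theta_{H,Y}$ are natural comodule isomorphisms satisfying (2).*

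*Proof.* In each row below, the two sides of the identity have the transpose shown on the right, by (6) and (1). Here $f:Y\to Y'$ and $\psi:H\to H'$. The three equalities in the right column are naturality of $u$ or $u'$.

| Identity | Common transpose |
|---|---|
| $\rho_YC\circ\rho_Y=[Y]\Delta\circ\rho_Y$ | $[Y]Cc_X\circ[Y]c_X\circ c_Y$ |
| $[Y]\epsilon\circ\rho_Y=r'_{[Y]}$ | $[Y]u'_X\circ c_Y$ |
| $\epsilon C\circ\Delta=l'_C$ | $I'c_X\circ u'_X=u'_{CX}\circ c_X$ |
| $[f]C\circ\rho_Y=\rho_{Y'}\circ[f]$ | $[Y']c_X\circ c_{Y'}\circ f$ |
| $\theta_{H,Y}C\circ\rho_{HY}=H\rho_Y\circ\theta_{H,Y}$ | $H[Y]c_X\circ Hc_Y$ |
| $\theta_{H',Y'}\circ[\psi f]=\psi[f]\circ\theta_{H,Y}$ | $H'c_{Y'}\circ\psi f$ |
| $\theta_{KH,Y}=K\theta_{H,Y}\circ\theta_{K,HY}$ | $KHc_Y$ |
| $l_{[Y]}\circ\theta_{I,Y}=[u_Y]$ | $u_{[Y]X}\circ Ic_Y=c_Y\circ u_Y$ |
| $\theta_{I',Y}\circ[u'_Y]=l'_{[Y]}$ | $I'c_Y\circ u'_Y=u'_{[Y]X}\circ c_Y$ |

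It remains to show that $\theta_{H,Y}$ is invertible. For $G\in\mathscr C(i,k)$, adjunction and transposition give bijections
$$\mathrm{Hom}(H[Y],G)\cong\mathrm{Hom}([Y],H^\star G)\cong\mathrm{Hom}(Y,H^\star GX)\cong\mathrm{Hom}(HY,GX).$$
Their composite sends $q$ to
$$e_{GX}\circ H(q^\flat X\circ c_Y)=qX\circ Hc_Y=(q\circ\theta_{H,Y})^\sharp.$$
So precomposition with $\theta_{H,Y}$ is bijective for every $G$, and $\theta_{H,Y}$ is invertible by (A). ∎

## 4. The inverse of $\Theta$

Fix $j$. Let $\mathcal X$ be the category whose objects are the 1-morphisms $F\in\mathscr C(i,j)$, with
$$\mathcal X(F,G)=\mathrm{Hom}_{\mathbf M(j)}(FX,GX).$$
Since $X$ generates $\mathbf M$, the functor $F\mapsto FX$ exhibits $\mathbf M(j)$ as the idempotent completion of $\mathcal X$. Idempotents split in $\mathrm{vect}$, so restriction $\mathrm{Fun}(\mathbf M(j),\mathrm{vect})\to\mathrm{Fun}(\mathcal X,\mathrm{vect})$ is an equivalence. With (A), this gives an equivalence
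$$R:\underline{\mathbf M}(j)^{\mathrm{op}}\xrightarrow{\ \sim\ }\mathrm{Fun}(\mathcal X,\mathrm{vect}),\qquad R(Y)(F)=\mathrm{Hom}(Y,FX).$$
To invert $\Theta$, we therefore turn comodules into functors on $\mathcal X$.

Every $f\in\mathcal X(F,G)$ has a factorization
$$f=\gamma X\circ Fa,\qquad\text{with}\quad H\in\mathscr C(i,i),\quad a:X\to HX,\quad\gamma:FH\to G.\tag{7}$$
Indeed, by (4) we may take $H=F^\star G$, $a=f^\flat$ and $\gamma=e_G$.

Let $(N,\rho)$ be a comodule in $\underline{\mathscr C}(i,j)$. For $a:X\to HX$, let $\hat a:C\to H$ be the morphism with transpose $a$. For $p:N\to F$, put
$$p\triangleleft a=p\hat a\circ\rho:\ N\to FH.$$
For $\varphi:F\to G$, $\psi:H\to K$ and $b:X\to KX$, we have
$$(\varphi\circ p)\triangleleft(\psi X\circ a)=\varphi\psi\circ(p\triangleleft a),\tag{8}$$
$$(p\triangleleft a)\triangleleft b=p\triangleleft(Hb\circ a),\tag{9}$$
$$p\triangleleft u'_X=r'_F\circ p.\tag{10}$$
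Equation (8) holds because $(\psi\circ\hat a)^\sharp=\psi X\circ a$. By coassociativity, the left side of (9) is $p(\hat a\hat b\circ\Delta)\circ\rho$, and $(\hat a\hat b\circ\Delta)^\sharp=Hb\circ a$ by (6). For (10), counitality gives $p\epsilon\circ\rho=pI'\circ r'_N=r'_F\circ p$.

**Lemma 2.** *There is a linear functor $P_N:\mathcal X\to\mathrm{vect}$ with $P_N(F)=\mathrm{Hom}(N,F)$, on which morphisms act by*
$$\boxed{\;(\gamma X\circ Fa)\cdot p=\gamma\circ(p\triangleleft a).\;}$$
*It satisfies $(Fa)\cdot p=p\triangleleft a$, and $(\varphi X)\cdot p=\varphi\circ p$ for every 2-morphism $\varphi:F\to G$.*

*Proof.* **The formula is well defined.** Let $f=\gamma X\circ Fa$. Since $\gamma=e_G\circ F\gamma^\flat$, we have $f=e_{GX}\circ F(\gamma^\flat X\circ a)$. Uniqueness in (4) gives $f^\flat=\gamma^\flat X\circ a$. By (8),
$$\gamma\circ(p\triangleleft a)=e_G\circ F\gamma^\flat\circ(p\triangleleft a)=e_G\circ(p\triangleleft f^\flat).$$
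The right side depends only on $f$ and $p$, and is bilinear in them.

**The two special cases.** Taking $\gamma=\mathrm{id}$ gives $(Fa)\cdot p=p\triangleleft a$. By (3), there is $s:FI'\to F$ with $s\circ r'_F=\mathrm{id}_F$. Then $\varphi X=(\varphi\circ s)X\circ Fu'_X$ by (1), so (10) gives
$$(\varphi X)\cdot p=\varphi\circ s\circ r'_F\circ p=\varphi\circ p.$$
In particular, identities act as identities.

**Composition.** Let $f=\gamma X\circ Fa$ and $g=\delta X\circ Gb$, where $b:X\to KX$ and $\delta:GK\to E$. The interchange law gives
$$g\circ f=(\delta\circ\gamma K)X\circ F(Hb\circ a).$$
By (9) and (8),
$$(g\circ f)\cdot p=\delta\circ\gamma K\circ\big((p\triangleleft a)\triangleleft b\big)=\delta\circ\big((\gamma\circ(p\triangleleft a))\triangleleft b\big)=g\cdot(f\cdot p).\qquad∎$$

**Proof of the Theorem.** We first show that $N\mapsto P_N$ defines a fully faithful functor
$$P:\big(\operatorname{comod}_{\underline{\mathscr C}}\text{-}C\big)(j)^{\mathrm{op}}\longrightarrow\mathrm{Fun}(\mathcal X,\mathrm{vect}).$$

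Let $(N,\rho)$ and $(N',\rho')$ be comodules. By (7), a family of linear maps $P_{N'}(F)\to P_N(F)$ is natural exactly when it commutes with all $\varphi X$ and all $Fa$. By (A), commuting with all $\varphi X$ means that it is $p\mapsto p\circ t$ for a unique 2-morphism $t:N\to N'$. Commuting with all $Fa$ then means that
$$p\hat a\circ\rho'\circ t=p\hat a\circ tC\circ\rho\qquad\text{for all } p:N'\to F \text{ and } \hat a:C\to H.$$
When $p$ and $\hat a$ are the canonical embeddings, $p\hat a$ is monic by (5). So the condition is equivalent to $\rho'\circ t=tC\circ\rho$, which says that $t$ is a comodule morphism. Thus $P$ is a fully faithful functor.

Now take $N=\Theta(Y)$. For $f=\gamma X\circ Fa$ and $p:[Y]\to F$, the rules (6) give
$$(f\cdot p)^\sharp=(\gamma\circ p\hat a\circ\rho_Y)^\sharp=\gamma X\circ Fa\circ p^\sharp=f\circ p^\sharp.$$
So transposition is an isomorphism $P_{\Theta(Y)}\cong R(Y)$. It is natural in $Y$ by the middle rule of (6). Hence
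$$P\circ\Theta^{\mathrm{op}}\cong R.$$
Since $R$ is an equivalence, $P$ is essentially surjective. Therefore $P$ is an equivalence, and so is $\Theta$ at each object $j$. By Lemma 1, $(\Theta,\theta)$ is an equivalence of bilax 2-representations.

Finally, an equivalence preserves and reflects injective objects. By (A), the injectives of $\underline{\mathbf M}(j)$ are, up to isomorphism, the objects of $\mathbf M(j)$. So the injective comodules are, up to isomorphism, the $\Theta(Y)$ with $Y$ in $\mathbf M$. They form finitary categories, and are stable under $\mathscr C$ because $H\Theta(Y)\cong\Theta(HY)$. Thus $(\Theta,\theta)$ restricts to an equivalence $\mathbf M\simeq\operatorname{inj}_{\underline{\mathscr C}}\text{-}C$ of finitary bilax 2-representations. ∎
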